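# Universality of winding numbers and determinant ratios for chiral random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Kieburg, Gat and Guhr computed averaged ratios of parametric determinants, which generate the winding number statistics, for combinations of two Gaussian matrices. They asked whether these statistics are universal in the matrix distribution and in the parametric dependence. We prove universality in both respects, for any fixed number of matrices, non-Gaussian entries, and all three chiral classes AIII, BDI and CII.

## 1. Results

### The model

Let $\mu$ be a law on $\mathbb R$ with mean $0$, variance $1$ and all moments finite. Assume it has a density that is bounded below by a positive constant on some interval. Let $K_1,\dots,K_m$ be independent $N\times N$ matrices with i.i.d. $b\times b$ blocks of the form

$$\frac{x_1+ix_2}{\sqrt2}\ \ (\text{AIII},\,b=1),\qquad x_1\ \ (\text{BDI},\,b=1),\qquad \frac1{\sqrt2}\begin{pmatrix}x_1+ix_2&x_3+ix_4\\-x_3+ix_4&x_1-ix_2\end{pmatrix}\ \ (\text{CII},\,b=2),$$

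where the $x_i$ are independent with law $\mu$. Put $K(v)=\sum_a v_aK_a$ for $v\in\mathbb C^m$.

Fix a real-analytic $2\pi$-periodic curve $v(p)$ of unit vectors. In BDI and CII we require $v(-p)=\overline{v(p)}$. Let $W$ be the winding number of $\det K(p)$, where $K(p)=K(v(p))$.

### Previous results

For $m=2$ and Gaussian entries, the main theorem of [1] states in class AIII that

$$\mathbb E\prod_{j=1}^k\frac{\det K(p_j)}{\det K(q_j)}=\det\Big[\frac{(v(q_i)^\dagger v(p_j))^N}{v(q_i)\wedge v(p_j)}\Big]\Big/\det\Big[\frac1{v(q_i)\wedge v(p_j)}\Big].\tag{1.1}$$

It gives a Pfaffian analogue in CII, and the BDI analogue is in [2].

Gaussian limits for $W$ have been obtained for two Gaussian matrices, in AIII [3, 4], and in CII for $v=(\cos p,i\sin p)$ [5]. Yahiaoui and Kieburg [6] computed the partition function and the mean of $W$ for further integrable two-matrix models in AIII.

Vianna [7] proved a universal local limit for $\det(A-tB/\sqrt N)/\det A$, where $A,B$ are independent complex i.i.d. matrices, and also for several perturbation directions. For fluctuations of eigenvalue counts of general non-Hermitian i.i.d. matrices in large domains, I know only of variance upper bounds [8, 9].

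### New results

For unit vectors put $\sigma(v,w)=(1-|v^\dagger w|^2)^{1/2}$, and write $\sigma(p,q)=\sigma(v(p),v(q))$. Define

$$\gamma=(|v'|^2-|v^\dagger v'|^2)^{1/2},\qquad \ell=\oint\gamma\,dp,\qquad \mathfrak a=\frac1{2\pi}\oint\operatorname{Im}v^\dagger v'\,dp .$$

We assume that the curve is immersed in $\mathbb{CP}^{m-1}$ with at most finitely many self-crossings, all transversal. That is, for a finite set $\mathcal F$ in the torus,

$$\sigma(p,q)\ge c\operatorname{dist}\big((p,q),\ \text{diagonal}\cup\mathcal F\big).\tag{T}$$

Then $W$ is almost surely defined. Indeed, for all but finitely many $p$, the real-linear map from the underlying variables to $K(p)$ is onto, and singular matrices have real codimension two. At the remaining $p$, $\det K(p)$ is a nonzero polynomial in these variables.

**Theorem 1.** *Assume (T). Let $s=1$ in AIII, and $s=2$ in BDI and CII. Then*

$$\frac{W-N\mathfrak a}{N^{1/4}}\ \Longrightarrow\ \mathcal N\Big(0,\frac{s\,\ell}{2\pi^{3/2}}\Big).$$

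The curves of [3] and [5] are, up to a phase, double traversals of a circle with $\ell=\pi$. Theorem 1 thus reproduces the variance scales $2\sqrt{N/\pi}$ and $4\sqrt{N/\pi}$ found there (our $N$ is the $2N$ of [5]). Taking $v\propto(1,-z)$ in AIII gives the following.

**Corollary.** *Let $\Omega$ be the interior of a regular analytic Jordan curve. The number of eigenvalues of $K_2^{-1}K_1$ in $\Omega$ is asymptotically normal, with centring $\frac N\pi\int_\Omega\frac{d^2z}{(1+|z|^2)^2}$ and asymptotic variance $\frac{\sqrt N}{2\pi^{3/2}}\oint_{\partial\Omega}\frac{|dz|}{1+|z|^2}$.*

The second theorem shows that (1.1) itself describes a universal object. Below, "Ginibre" means standard complex Gaussian entries. Let $\zeta_1<\zeta_2<\cdots$ be the hard-edge process, that is, the limit of $Ns_i^2$ for the smallest singular values $s_i$ of a Ginibre matrix. Let $G_r$ be the $r\times r$ corner of an independent infinite Ginibre array. By [7, Theorem 2.1], the limit

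$$f(t)=e^{-t^2/2}\lim_{r\to\infty}\det\big(1+t\operatorname{diag}(\zeta_1,\dots,\zeta_r)^{-1/2}G_r\big)$$

exists in probability.

**Theorem 2.** *Fix $p_0$ with $\gamma(p_0)>0$ and, in BDI and CII, $\sigma(p_0,-p_0)>0$. Put $p(t)=p_0+t/(\gamma(p_0)\sqrt N)$. Then*

$$f_N(t)=\exp\Big(-N\int_{p_0}^{p(t)}v^\dagger v'\Big)\frac{\det K(p(t))}{\det K(p_0)}$$

*converges to $f$ in finite-dimensional distributions. For distinct real $s_1,t_1,\dots,s_k,t_k$, the ratio $\prod_jf_N(s_j)/f_N(t_j)$ converges in law to an integrable limit, and*

$$\mathbb E\prod_{j=1}^k\frac{f(s_j)}{f(t_j)}=\det\Big[\frac{e^{-(s_j-t_i)^2/2}}{s_j-t_i}\Big]\Big/\det\Big[\frac1{s_j-t_i}\Big].\tag{1.2}$$

To my knowledge, Theorem 1 is new whenever the entries are non-Gaussian, or $m>2$, or the class is BDI. Theorem 2 goes beyond [7] by covering BDI and CII, by allowing $K(p_0)$ and $K'(p_0)$ to be dependent, and by giving (1.2). Both theorems assert convergence in law. Convergence of moments in the general model is not claimed.

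### Method

We expose the columns one at a time, as in Girko's method of perpendiculars. An almost conserved quantity controls the kernel projections (Section 3). It implies that the last $N^\varepsilon$ columns carry all the fluctuations (Section 4). A reduction to few columns was also used by Tao and Vu [10] for the least singular value. We replace these columns by Gaussian ones (Sections 5 and 6), and compute the variance from an exact formula (Section 7).

## 2. Conventions

Let $D$ be a multiple of $b$ with $D\sim N^\varepsilon$. Exponents $C$ in $D^C$ never depend on $\varepsilon$, which is chosen small at the end. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for Schatten norms.

"W.o.p." means with probability $1-O(N^{-n_0})$ for every $n_0$. We write $U\prec V$ or $U=O_\prec(V)$ if $|U|\le N^\delta V$ w.o.p. for every $\delta>0$. When conditioning on earlier columns, we restrict to the event, determined by those columns, on which the bounds of Section 3 hold with $\delta\ll\varepsilon$.

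The covariances are

$$\mathbb E\,\overline{K(v)_{ij}}K(w)_{kl}=v^\dagger w\,\delta_{ik}\delta_{jl},\qquad \mathbb E\,K(v)_{ij}K(w)_{kl}=v^Tw\,J_{ik}J_{jl}.\tag{2.1}$$

Here $J=0$ in AIII, $J=1$ in BDI, and $J=1\otimes\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in CII. In the last two classes $\overline{K(v)}=JK(\bar v)J^{-1}$.

For an $N\times b$ block column $\mathbf c(v)$ and deterministic $B$, the standard moment bound for quadratic forms gives

$$\mathbf c(v)^\dagger B\,\mathbf c(w)=(v^\dagger w)(\operatorname{tr}B)1_b+O_\prec(|v||w|\|B\|_2).\tag{2.2}$$

The error is centred, and it obeys the same bound in every $L^r$.

Put $\kappa(p,q)=(1+\sqrt N\sigma(p,q))^{-1}$. Put $\kappa^*(p,q)=\kappa(p,-q)$ in BDI and CII, and $\kappa^*=0$ in AIII. By (T),

$$\sup_p\oint(\kappa+\kappa^*)(p,q)\,dq+\oint\kappa^*(p,p)\,dp\lesssim N^{-1/2}\log N.\tag{2.3}$$

## 3. The kernel projections

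For $d$ a multiple of $b$, let $A(v)$ consist of the first $N-d$ columns of $K(v)$. Let $P_d(v)$ be the orthogonal projection onto $\ker A(v)^\dagger$.

**Lemma 1.** *Uniformly in $D\le d\le N$ and in unit vectors $v,w$, we have $P_d(v)_{ii}\prec d/N$ and*

$$\operatorname{tr}P_d(v)P_d(w)=\frac{d^2}{d+\lambda},\qquad \lambda=(N-d)\sigma^2+O_\prec(N\sigma^2d^{-1/2}+N^{-4}),$$

*where $\sigma=\sigma(v,w)$. Equivalently, $\frac12\|P_d(v)-P_d(w)\|_2^2=\lambda/(1+\lambda/d)$.*

*Proof.* The diagonal blocks of $(A^\dagger A)^{-1}$ have the form $(\mathbf c^\dagger P\mathbf c)^{-1}$, with $P$ a projection of rank $d+b$ independent of $\mathbf c$. Thus $\|(A^\dagger A)^{-1}\|\prec N$, and $P_d$ is w.o.p. $N^C$-Lipschitz. By a net argument it suffices to treat fixed $v,w$ with $\sigma\ge N^{-C}$. We may assume $\rho=v^\dagger w\ge0$.

Condition on the first $N-d$ columns, and let $\mathbf c$ be the next block column. Put

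$$P=P_d(v),\quad Q=P_d(w),\quad \tau=\operatorname{tr}PQ,\quad \xi=P\mathbf c(v),\quad \zeta=Q\mathbf c(w).$$

Let $S,\tilde S$ project onto the column spans of $\xi,\zeta$. The next projections are $P-S$ and $Q-\tilde S$. Denote their overlap by $\tau_-$.

Say that $U\doteq a$ *on scale* $u$ if $|U-a|\prec u/d$ and $|\mathbb EU-a|\prec ud^{-3/2}$. By (2.2), both $\xi^\dagger\xi$ and $\zeta^\dagger\zeta$ equal $d(1+O_\prec(d^{-1/2}))$, and $\xi^\dagger\zeta=\rho\tau+O_\prec(\sqrt\tau)$. Hence, on scale $\tau$,

$$\operatorname{tr}SQ\doteq b\tau/d,\qquad \operatorname{tr}\tilde SP\doteq b\tau/d,\qquad \operatorname{tr}S\tilde S\doteq b\rho^2\tau^2/d^2 .$$

Therefore, on scale $\tau$,

$$\tau_--\tau\doteq-b\,(2\tau/d-\rho^2\tau^2/d^2).\tag{3.1}$$

We also need (3.1) on scale $u=d-\rho\tau$. Write

$$\tau_--\tau=-b+\operatorname{tr}S(1-Q)+\operatorname{tr}\tilde S(1-P)-\operatorname{tr}\big[(\zeta^\dagger\zeta)^{-1}(\zeta-\xi)^\dagger(1-S)(\zeta-\xi)\big].$$

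The first two traces are $\doteq b(d-\tau)/d$ on scale $d-\tau\le u$. For the third, $\|\zeta-\xi\|_2^2$ has mean $2bu$ and is $\prec u$. Also,

$$\xi^\dagger(\zeta-\xi)=\mathbf c(v)^\dagger P(Q-P)\mathbf c(w)+\mathbf c(v)^\dagger P\mathbf c(w-v)=-u+O_\prec(\sqrt u).$$

So the third trace is $\doteq b(2u/d-u^2/d^2)$ on scale $u$. The main terms add up to the right side of (3.1).

Put $y=d-\rho^2\tau\ge u$, and let $\theta$ be the difference of the two sides of (3.1). Then, exactly,

$$\frac{\tau_-}\tau=1-\frac bd-\frac{by}{d^2}+\frac\theta\tau,\qquad \frac{y_-}y=1-\frac{by}{d^2}-\frac{\rho^2\theta}y .$$

Thus $\Lambda=dy/\tau$ satisfies

$$\log(\Lambda_-/\Lambda)=-\rho^2\theta/y-\theta/\tau+O_\prec(d^{-2}).$$

This increment has size $\prec1/d$ and conditional mean $\prec d^{-3/2}$. At $d=N$ we have $\Lambda=N\sigma^2$. Stop the process when $\Lambda$ has changed by a factor of $2$. Until then $\tau,y\ge N^{-C}$, so the exceptional events can be truncated away. Azuma's inequality gives $\Lambda=N\sigma^2(1+O_\prec(d^{-1/2}))$. This is the claim, since $\lambda=\Lambda-d\sigma^2$.

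Finally, $S_{ii}\doteq bP_{ii}/d$ on scale $P_{ii}$. The same argument applied to $\log(P_{ii}/d)$ gives $P_{ii}\prec d/N$. ∎

Write $P(p)=P_d(v(p))$ and $Z=PP'$. Then $Z=PZ(1-P)$ and $P'=Z+Z^\dagger$.

**Lemma 2.** *Let $D\le d\le N$. W.o.p., $P$ extends holomorphically to $|\operatorname{Im}z|\le c/\sqrt N$, with derivative of norm $O(\sqrt N)$. For fixed $j,k\ge0$, uniformly in real $p,q$,*

$$\|P^{(k+1)}\|_2\lesssim N^{\frac{k+1}2},\qquad |P^{(k)}e_i|\prec N^{\frac k2}\sqrt{d/N},\qquad \|P^{(j)}(p)P^{(k)}(q)\|_2\lesssim N^{\frac{j+k}2}d\,\kappa(p,q),\tag{3.2}$$

$$\|Z\|_2^2=(N-d)\gamma^2+O_\prec(Nd^{-1/4}),\qquad \|Z\|_4^2+\|Z'\|_2+\|P''\|_2\prec Nd^{-1/6}.\tag{3.3}$$

*Proof.* For complex $z$, let $P_z$ be the orthogonal projection $P_d(v(z))$. For small $c$, Lemma 1 gives $\|P_z-P_{\operatorname{Re}z}\|_2\le1/4$ when $|\operatorname{Im}z|\le2c/\sqrt N$. Hence

$$\Pi(z)=1-A(z)\big(A(\bar z)^\dagger A(z)\big)^{-1}A(\bar z)^\dagger$$

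exists there, is holomorphic, and extends $P$. It satisfies $\Pi=P_{\bar z}\Pi P_z$ and $\Pi-P_{\bar z}=\Pi(P_z-P_{\bar z})$. Therefore

$$\|\Pi\|\le2,\quad \|\Pi(z)-P_{\operatorname{Re}z}\|_2\le2,\quad |\Pi(z)e_i|\le2|P_ze_i|,\quad \|\Pi(z)\Pi(w)\|_2\le4\|P_zP_{\bar w}\|_2 .$$

Lemma 1 and Cauchy's estimates give (3.2).

Next put $h=d^{-1/12}N^{-1/2}$. For $p_1,p_2\in[p-h,p+h]$, Lemma 1 gives

$$\tfrac12\|P(p_1)-P(p_2)\|_2^2=(N-d)\gamma(p)^2(p_1-p_2)^2+O_\prec(d^{-2/3}).$$

By the parallelogram law, $\|P(p+h)-2P(p)+P(p-h)\|_2\prec d^{-1/3}$. This second difference equals $h^2P''+O(N^2h^4)$, and $N^2h^4=d^{-1/3}$. Thus $\|P''\|_2\prec Nd^{-1/6}$.

It follows that $hP'=P(p+h)-P(p)+O_\prec(d^{-1/3})$, which gives the formula for $\|Z\|_2^2=\frac12\|P'\|_2^2$. The other bounds follow from $PP''P=-2ZZ^\dagger$ and $Z'=ZZ^\dagger+Z^\dagger Z+PP''$. ∎

## 4. The first $N-D$ columns are negligible

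Let $\mathbf c$ be the block column following the first $N-d$ columns. Put

$$\xi=P_d\mathbf c,\qquad\Gamma=(\xi^\dagger\xi)^{-1},\qquad w_d=\operatorname{tr}\Gamma\xi^\dagger\xi'=\operatorname{tr}\Gamma(\mathbf c^\dagger Z\mathbf c+\mathbf c^\dagger P\mathbf c').$$

Let $\mathbf C$ consist of the last $D$ columns. Choose an orthonormal frame $X(p)$ of the range of $P_D(p)$ with $X'=P_D'X$, so that $X^\dagger X'=0$. Put $M=X^\dagger\mathbf C$. Block Gram–Schmidt orthogonalisation gives

$$(\det K)'/\det K=\sum_{d>D}w_d+\operatorname{tr}M^{-1}M'.\tag{4.1}$$

**Lemma 3.** $N^{-1/4}\sum_{d>D}\big(\oint\operatorname{Im}w_d-2\pi b\mathfrak a\big)\to0$ *in probability.*

*Proof.* Replace $\Gamma$ by a smooth compactly supported function of $\xi^\dagger\xi$ that equals the inverse when $\|\xi^\dagger\xi/d-1\|\le1/2$. W.o.p. this changes nothing for any $p$, and it makes all moments polynomially bounded. We show that $F_d=\oint\operatorname{Im}w_d$ satisfies, conditionally on the earlier columns,

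$$|\mathbb EF_d-2\pi b\mathfrak a|\prec1/d,\qquad \operatorname{Var}F_d\prec\sqrt N\,d^{-7/6}+1/d.\tag{4.2}$$

The lemma then follows from the orthogonality of martingale differences.

Let $x_j$ be the $O(N)$ real variables in $\mathbf c$. Put $\mathbf e_j=\partial_j\mathbf c$, $z_j=\|Z\mathbf e_j\|_2$ and $a=\sqrt{d/N}$. By (2.2) and (3.2),

$$\Gamma-\tfrac1d\prec d^{-3/2},\quad \mathbf c^\dagger Z\mathbf c\prec\sqrt N,\quad\partial_j\Gamma\prec\frac a{d^2},\quad\partial_j^2\Gamma\prec\frac{a^2}{d^2},\quad\sum_jz_j^2\lesssim N.\tag{4.3}$$

These bounds persist when one variable is changed by $O_\prec(1)$.

*The mean.* Write $\mathbf c'=(v^\dagger v')\mathbf c+\mathbf c_\perp$. The form $\mathbf c^\dagger P\mathbf c_\perp$ is centred and $\prec\sqrt d$. So

$$\mathbb E\operatorname{tr}\Gamma\mathbf c^\dagger P\mathbf c'=b\,v^\dagger v'+O_\prec(1/d).$$

Next, $\operatorname{tr}\Gamma\mathbf c^\dagger Z\mathbf c=\sum_jx_jf_j$ with $f_j=\operatorname{tr}\Gamma\mathbf c^\dagger Z\mathbf e_j$. Taylor's formula replaces $\mathbb Ex_jf_j$ by $\mathbb E\partial_jf_j$, with an error controlled by $\partial_j^2f_j\prec a^2z_j/d^2$. These errors sum to $O_\prec(1/d)$. We have

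$$\sum_j\partial_jf_j=\sum_j\operatorname{tr}\big[\Gamma\mathbf e_j^\dagger Z\mathbf e_j-\Gamma\mathbf e_j^\dagger P\mathbf c\,\Gamma\mathbf c^\dagger Z\mathbf e_j-\Gamma\mathbf c^\dagger P\mathbf e_j\Gamma\mathbf c^\dagger Z\mathbf e_j\big].$$

Since $\sum_j\mathbf e_j^\dagger B\mathbf e_j=(\operatorname{tr}B)1_b$, $\operatorname{tr}Z=0$ and $ZP=0$, the first two sums vanish.

By (2.1), the third sum vanishes in AIII. In the other classes it is $O(\|\Gamma\|^2\|\mathbf c(p)^\dagger ZP(-p)\mathbf c(-p)\|)$. Now $|\operatorname{tr}ZP(-p)|\le\|Z\|_2\|P(-p)P(p)\|_2$. So (2.2) and (3.2) bound the third sum by $O_\prec(\sqrt N\kappa^*(p,p)/d)$. Integrating with (2.3) proves the first bound in (4.2).

*The variance.* The Efron–Stein inequality and Taylor's formula bound $\operatorname{Var}F_d$ in terms of $|\nabla F_d|^2+\sum_j|\partial_j^2F_d|^2$. We have

$$\partial_j^2w_d\prec a^2(\sqrt N+d)/d^2+az_j/d,$$

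so the second sum is $\prec1/d$.

For the gradient, let $S=\xi\Gamma\xi^\dagger$. The one-form $\operatorname{tr}\Gamma\xi^\dagger d\xi$ has exterior derivative $\operatorname{tr}\Gamma\,d\xi^\dagger\wedge(1-S)d\xi$. Since $\partial_j\xi=P\mathbf e_j$, integration by parts around the circle gives

$$\partial_jF_d=2\operatorname{Im}\oint\operatorname{tr}\mathbf e_j^\dagger\big[Z\mathbf c\,\Gamma-P\mathbf c\,\Gamma(\mathbf c^\dagger Z\mathbf c)\Gamma+(P-S)\mathbf c'\Gamma\big]dp .$$

Each $\mathbf e_j(p)$ is a coordinate of $v(p)$ times a fixed matrix supported in one block. So $|\nabla F_d|^2$ is bounded by a constant times the sum of $\|\oint\bar v_iU\,dp\|_2^2$, over $i\le m$ and the three terms $U$ in the bracket. Expand each square as a double integral, and use $\mathbf c(p)^\dagger B\mathbf c(q)\prec\|B\|_1$. The three integrands are respectively $\prec$

$$d^{-2}\|Z(p)\|_4\|P(p)P(q)\|_2\|Z(q)\|_4\prec Nd^{-7/6}\kappa,\qquad Nd^{-4}\|P(p)P(q)\|_1\lesssim Nd^{-5/2}\kappa,\qquad 1/d .$$

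Now (2.3) completes the proof of (4.2). ∎

Put $\omega=\operatorname{Im}\operatorname{tr}M^{-1}M'$ and $I=[0,2\pi/s]$. In BDI and CII, time reversal makes the imaginary part of each term in (4.1) even in $p$. So $\oint\omega=s\int_I\omega$ in all classes. **Theorem 1 therefore follows from**

$$N^{-1/4}\int_I\omega\ \Longrightarrow\ \mathcal N\Big(0,\ 2\sqrt\pi\int_I\gamma\Big).\tag{4.4}$$

We prove (4.4) conditionally on the first $N-D$ columns. From now on $d=D$, and $X$ is deterministic.

## 5. Removing the singularity

Let $x\in\mathbb R^n$, with $n=O(ND)$, be the variables in $\mathbf C$. Write

$$Y_p=(M(p),N^{-1/2}M'(p))=L_px,$$

with $L_p$ real-linear. By (2.1), (3.2) and, in BDI and CII, the identity $\overline{P(q)}=JP(-q)J^{-1}$,

$$\|L_p\|\lesssim1,\qquad|L_pe_j|\le D^CN^{-1/2},\qquad\|L_pL_q^T\|\le D^C(\kappa+\kappa^*)(p,q).\tag{5.1}$$

The *ideal process* is $Y_p^0=(X^\dagger G_0,N^{-1/2}X'^\dagger G_0)$, where $G_0$ is an $N\times D$ Ginibre matrix. It also obeys (5.1). At each $p$ its two components are independent, and the first is Ginibre.

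Put $k^*=\kappa^*(p,p)+\kappa^*(p,q)+\kappa^*(q,q)$. Again by (2.1) and (3.2), the covariance matrix of $(Y_p,Y_q)$ is:

- **(a)** within $D^C(\kappa(p,q)+k^*)$ of that of independent copies of $Y_p^0$ and $Y^0_q$;
- **(b)** within $D^C(|p-q|+N^{-1/2}+k^*)$ of that of $(Y_p^0,Y_q^0)$.

The next lemma uses the splitting method for limit theorems in total variation; see [11].

**Lemma 4.** *Let $x_1,\dots,x_n$, with $n\le N^2$, be independent, each with law $\mu$ or $\mathcal N(0,1)$. Let $L:\mathbb R^n\to\mathbb R^k$ be linear, with $k\le D^C$ and $|Le_j|\le D^CN^{-1/2}$. Let $y$ be a centred Gaussian vector with covariance $c\le\Sigma\le1/c$. Suppose that*

$$\Delta:=k\big(\max_j|Le_j|+\|LL^T-\Sigma\|\big)\le1/D .$$

*Then every measurable $\psi$ with $|\psi(u)|\le N^C(1+|u|)^C$ satisfies*

$$|\mathbb E\psi(Lx)-\mathbb E\psi(y)|\le D\Delta\,\mathbb E|\psi(y)|+N^{-100}.$$

*Proof.* By truncation and scaling, it suffices to treat $0\le\psi\le1$, with additive error $O(N^{-n_0})$ for arbitrary $n_0$.

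We use a sampling fact. If a set $\mathcal J$ retains each index independently with fixed probability $\vartheta$, then $L_{\mathcal J}L_{\mathcal J}^T=\vartheta LL^T+o(1)$ w.o.p. This follows from Hoeffding's inequality applied to each entry. In particular, we can split the indices into $I_1,I_2$ with $L_{I_i}L_{I_i}^T\gtrsim1$.

Both laws are mixtures with a common component whose density $\varrho$ is a rescaled translate of $e^{-1/(1-t^2)}1_{|t|<1}$. Let $\mathcal J\subset I_2$ be the set of indices drawn from this component. The event $\mathcal G=\{L_{\mathcal J}L_{\mathcal J}^T\ge c'\}$ holds w.o.p. for a small constant $c'$. Put

$$H(u)=N^{-n_0}+\mathbb E\big[1_{\mathcal G}\,\psi(u+L_{I_2}x)\big].$$

On $\mathcal G$, any unit vector $e$ equals $La$ for some $a$ supported in $\mathcal J$ with $|a|\lesssim1$. Derivatives of $H$ in direction $e$ can thus be moved onto the density $\prod_{\mathcal J}\varrho(x_j)$. The resulting weights are polynomials in the sums $\sum_ja_j^l(\log\varrho)^{(l)}(x_j)$. These sums have bounded moments of all orders; for $l=1$ this uses that the terms are centred. Splitting according to whether the weight exceeds $N^\delta$, we obtain

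$$|\partial_e^lH|\le N^\delta H\qquad(l\le3).$$

In particular, $\log H$ is $N^\delta$-Lipschitz. By Taylor's formula, replacing one $x_j$, $j\in I_1$, by a Gaussian multiplies $\mathbb EH(L_{I_1}x)$ by $1+O(N^\delta|Le_j|^3)$. Moreover, $\sum_j|Le_j|^3\lesssim\Delta$.

Repeat this with $I_1$ and $I_2$ exchanged. Finally, interpolate linearly between the Gaussian covariances $LL^T$ and $\Sigma$, using the same bound on second derivatives. The total factor is $\exp O(N^\delta\Delta)$. ∎

Let $\eta=D^{-C_0}$, with $C_0$ a large constant. Let $G$ be an independent $D\times D$ Ginibre matrix, and define

$$\Psi(M)=\mathbb E_G(M+\eta G)^{-1},\qquad\omega^\eta=\operatorname{Im}\operatorname{tr}\Psi(M)M'.$$

The distance from a column of $M+\eta G$ to the span of the others is conditionally the modulus of a shifted complex Gaussian. Hence $\mathbb E_G\|(M+\eta G)^{-1}\|^{3/2}\le(D/\eta)^C$, uniformly in $M$. Differentiating the Gaussian density shows that $\Psi$ and its first three derivatives are bounded by $(D/\eta)^C$.

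Put $u=\|M^{-1}\|+\|(M+\eta G)^{-1}\|$. The two inverses differ by at most $\min(u,\eta\|G\|u^2)\le(\eta\|G\|)^{1/4}u^{5/4}$. So for a Ginibre matrix $M$,

$$\mathbb E\|M^{-1}-\Psi(M)\|\le D^C\eta^{1/4}.\tag{5.2}$$

**Lemma 5.** *W.o.p., $\int(|\omega|+|\omega^\eta|)\le D^3$ over every interval of length $N^{-1/2}$.*

*Proof.* If $h$ is holomorphic on a disc of radius $r$ about a real point $p_0$, then

$$\int_{|p-p_0|\le r/8}|\operatorname{Im}h'/h|\,dp\lesssim\log\big(\sup|h|/|h(p_0)|\big).$$

Indeed, Jensen's formula bounds the number of zeros in the disc of radius $r/2$. Each Blaschke factor contributes $O(1)$, and the Borel–Carathéodory inequality controls the zero-free factor.

By Lemma 2 and the equation $(X^\dagger)'=X^\dagger P'$, $M$ extends holomorphically to a strip of width $c/\sqrt N$, where $\|M\|\le N$ w.o.p. Apply the inequality to $\det M$ and to $\det(M+\eta G)$. By plurisubharmonicity, $\mathbb E_G\log|\det(M+\eta G)|\ge\log|\det M|$. It therefore suffices to show that $\log|\det M(p_0)|\ge-2D^2$ w.o.p., for each fixed $p_0$.

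Write $\mu$ as a mixture with a uniform component, and let $\mathcal J$ be the set of indices drawn from that component. Condition on $\mathcal J$ and on the other variables. Then $\det M(p_0)$ is a polynomial of degree at most $D$ in $x_{\mathcal J}$, which is uniform on a cube.

The entries of $M(p_0)$ are orthonormal in $L^2$ by (2.1). So the sampling fact shows that w.o.p. $M(p_0)=1$ at some complex point $x_{\mathcal J}$ of norm at most $N^C$. By Chebyshev's bound on polynomial growth, the supremum of $|\det M(p_0)|$ on the cube is at least $N^{-CD}$.

The Remez inequality of [12] states that a polynomial of degree $D$ on a convex body in $\mathbb R^n$ is below $t$ times its supremum, in modulus, on at most a fraction $4nt^{1/D}$ of the body. Take $t=e^{-D^2}$. ∎

**Lemma 6.** *If $C_0$ is large enough, then $N^{-1/4}\int_I(\omega-\omega^\eta)\to0$ in probability.*

*Proof.* In this proof, exponents $C$ do not depend on $C_0$. Fix a large $C_1$ and put $I'=\{p\in I:\kappa^*(p,p)\le D^{-C_1}\}$. By (T) and Lemma 5, $I\setminus I'$ contributes at most $D^C$.

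For $p\in I'$, Lemma 4 gives $\mathbb P(\|M(p)^{-1}\|>N/2)\le D^CN^{-2}$. Also $\|M'\|\le D^C\sqrt N$ w.o.p. A net of mesh $D^{-C}N^{-3/2}$ shows that $\|M^{-1}\|\le N$ throughout $I'$, with probability $1-o(1)$. It remains to bound $\int_{I'}R_p\,dp$, where

$$R_p=(\omega-\omega^\eta)(p)\,1_{\|M(p)^{-1}\|\le N}.$$

Call $p,q\in I'$ *far* if $(\kappa+\kappa^*)(p,q)\le D^{-C_1}$. To apply Lemma 4, add independent Ginibre matrices, each written as a sum of $N$ i.i.d. Gaussian pieces, to the second components of $Y_p$ and $Y_q$. This makes the reference covariance in (a) nondegenerate. Since $R_p$ is linear in the second component, it leaves $\mathbb ER_pR_q$ unchanged and can only increase $\mathbb E|R_p|$.

In the reference law, $R_p$ and $R_q$ are independent and centred. Lemma 4, (a) and (5.2) therefore give

$$\mathbb E|R_p|\le D^C\eta^{1/4}\sqrt N,\qquad|\mathbb ER_pR_q|\le D^C\eta^{1/2}N(\kappa(p,q)+k^*)\quad\text{for far pairs.}$$

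For each $p$, the $q$ that are not far from $p$ are covered by $D^C$ intervals of length $N^{-1/2}$. By Lemma 5, the non-far pairs contribute at most $D^C\int_{I'}|R_p|$ to $(\int_{I'}R_p)^2$, w.o.p. The exceptional event is negligible because $|R_p|\le N^C|Y_p|$. With (2.3),

$$\mathbb E\Big(\int_{I'}R_p\Big)^2\le D^C\eta^{1/4}\sqrt N=o(\sqrt N).\qquad∎$$

## 6. Asymptotic normality

Now $C_0$ is fixed, and exponents $C$ may depend on it. Put $\varphi(M,M')=\operatorname{Im}\operatorname{tr}\Psi(M)M'$. This function is even, and its derivatives of order at most three are bounded by $D^C(1+\|M'\|)$. Consider

$$F(x)=N^{-1/4}\int_I\omega^\eta=N^{1/4}\int_I\varphi(L_px)\,dp .$$

By (5.1), (2.3) and Schur's test, $\int_I|L_pu|^2dp\le D^CN^{-1/2}|u|^2$. Since $\sup_p|L_px|\prec D^C$, it follows that

$$|\nabla F|\prec D^C,\qquad\|\nabla^2F\|\prec D^CN^{-1/4},\qquad\partial_j^kF\prec D^CN^{1/4-k/2}\quad(k\le3).\tag{6.1}$$

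*Replacement by Gaussians.* Interpolate along $\sqrt t\,x+\sqrt{1-t}\,g$, with $g$ standard Gaussian. The first two moments agree, so Taylor's formula bounds the change of $\mathbb Ee^{i\vartheta F}$, for fixed $\vartheta$, in terms of

$$\sum_j\big(|\partial_jF|^3+|\partial_jF||\partial_j^2F|+|\partial_j^3F|\big).$$

In the $j$th term the $j$th coordinate is moved by $O_\prec(1)$, which changes $\partial_jF$ by $O_\prec(D^CN^{-3/4})$. By (6.1), the sum is $\prec D^CN^{-1/4}$. We may thus take $x=g$.

*The mean.* We have $\mathbb E\varphi(Y_p^0)=0$. Interpolating Gaussian covariances and using (b) and (2.3) gives $|\mathbb EF(g)|\le D^CN^{-1/4}$.

*The variance.* Since $\varphi$ is even, $\mathbb E\nabla\varphi(L_pg)=0$. Expanding to second order in the cross-covariance gives

$$|\operatorname{Cov}(\varphi(L_pg),\varphi(L_qg))|\le D^C(\kappa+\kappa^*)^2(p,q).$$

The same bound holds for the ideal process.

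Let $\mathcal F^*$ consist of the corners of $I^2$ and the points with $(p,\pm q)\in\mathcal F$. Split $\operatorname{Var}F=\sqrt N\iint\operatorname{Cov}$ into three parts.

- Pairs within $N^{-2/5}$ of $\mathcal F^*$ contribute at most $D^CN^{-3/10}$, for both processes.
- Other pairs with $|p-q|>N^{-2/5}$ have $\kappa+\kappa^*\lesssim N^{-1/10}$. By (2.3) they contribute at most $D^CN^{-1/10}$, for both processes.
- For the remaining pairs, (b) and (T) show that the contributions of the two processes differ by at most $D^CN^{-3/10}$.

So $\operatorname{Var}F(g)$ equals the variance for the ideal process, up to $o(1)$. Section 7 shows that the latter tends to $2\sqrt\pi\int_I\gamma>0$.

*Normality.* Chatterjee's inequality [13, Theorem 2.2] bounds the total variation distance between $F(g)$ and the normal law with the same mean and variance by

$$2\sqrt5\,(\mathbb E|\nabla F|^4)^{1/4}(\mathbb E\|\nabla^2F\|^4)^{1/4}/\operatorname{Var}F .$$

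This tends to $0$ by (6.1). Together with Lemma 6, this proves (4.4) once the variance is computed.

## 7. The variance

### An exact formula

**Proposition 7.** *Let $X,\tilde X$ be $n\times D$ isometries and let $G$ be an $n\times D$ Ginibre matrix. Put $T=X^\dagger\tilde X\tilde X^\dagger X$ and $E=1-T$, and assume $\|T\|<1$. Then*

$$\operatorname{Cov}\big(\log|\det X^\dagger G|^2,\log|\det\tilde X^\dagger G|^2\big)=\int_0^\infty\!\!\int_0^1\Big[\frac{\det(1-\beta E)}{\det(1+\alpha E)}-\Big(\frac{1-\beta}{1+\alpha}\Big)^D\Big]\frac{d\beta\,d\alpha}{(\alpha+\beta)^2}.$$

*Proof.* After unitary changes of frame, the two matrices are $M$ and $\tilde M=T^{1/2}M+E^{1/2}G'$, with $M,G'$ independent Ginibre matrices. Put $m(t)=\mathbb E|\det M|^{2t}$.

We use the classical hypergeometric functions of a complex matrix argument [14, 15]; the real version of this first step is in [16]. The noncentral Wishart moment formula reads

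$$\mathbb E(|\det\tilde M|^{2t}\mid M)=m(t)(\det E)^te^{-\operatorname{tr}\Omega}\,{}_1F_1(D+t;D;\Omega),\qquad\Omega=TE^{-1}MM^\dagger .$$

The Laplace transform formula and Euler's transformation then give

$$\frac{\mathbb E|\det M|^{2r}|\det\tilde M|^{2t}}{m(r)m(t)}=(\det E)^{D+r+t}{}_2F_1(D+r,D+t;D;T)=\sum_\lambda\frac{[-r]_\lambda[-t]_\lambda}{[D]_\lambda H_\lambda}s_\lambda(T).$$

Here $\lambda$ runs over partitions with at most $D$ rows, $s_\lambda$ is the Schur function, $H_\lambda$ is the product of the hook lengths, and $[a]_\lambda=\prod_{(i,j)\in\lambda}(a+j-i)$.

Apply $\partial_r\partial_t$ at $0$. Only the hooks $\lambda=(i+1,1^j)$ survive, and the covariance equals

$$\sum_{i\ge0,\ 0\le j<D}\frac{i!\,j!\,(D-j-1)!}{(i+j+1)(D+i)!}\,s_{(i+1,1^j)}(T).\tag{7.1}$$

In the double integral substitute $\alpha=x/(1-x)$ and $\beta=y/(1+y)$, and use

$$\frac{\det(1+yT)}{\det(1-xT)}=1+(x+y)\sum_{i,j}x^iy^js_{(i+1,1^j)}(T).$$

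The coefficient of $s_{(i+1,1^j)}$ becomes

$$\int_0^1\!\!\int_0^\infty\frac{x^iy^j}{x+y}\Big(\frac{1-x}{1+y}\Big)^Ddy\,dx=\frac D{i+j+1}\int_0^1\!\!\int_0^\infty\frac{x^i(1-x)^{D-1}y^j}{(1+y)^{D+1}}dy\,dx .$$

The equality is integration by parts with $x\partial_x+y\partial_y$. The two beta integrals give the coefficient in (7.1). ∎

### Asymptotics

For the ideal process put $w(p)=\operatorname{tr}\Psi(M)M'$. Its real part is the derivative of $\mathbb E_G\log|\det(M+\eta G)|$, which has constant mean and variance $O(\log D)$. So it suffices to prove

$$N^{-1/2}\iint_{I^2}\mathbb E\,w(p)\overline{w(q)}\,dp\,dq\longrightarrow2\sqrt\pi\int_I\gamma.\tag{7.2}$$

To absorb the two independent copies of $\eta G$, replace $X(p)$ and $X(q)$ by the stacked isometries $(X(p),\eta,0)/\sqrt{1+\eta^2}$ and $(X(q),0,\eta)/\sqrt{1+\eta^2}$ into $\mathbb C^{N+2D}$. Let $P,Q$ be their projections, and let $Z_p,Z_q$ be the corresponding matrices $XX'^\dagger$.

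In $\|\cdot\|_2$, this changes the projections by $o(1)$ and the $Z$'s by $o(\sqrt N)$. It does not increase $\tau=\|PQ\|_2^2$ or any $\|Z\|_r$. It ensures $\|T\|<1$.

Apply Proposition 7 to the spans of $X(p)+\bar z_1X'(p)$ and $X(q)+\bar z_2X'(q)$. Differentiate with $\partial=\partial_{z_1}$ and $\bar\partial=\partial_{\bar z_2}$ at $0$, so that $\partial P=Z_p$ and $\bar\partial Q=Z_q^\dagger$. Differentiation under the expectation is justified because, given one matrix, the other has a nondegenerate Ginibre component. The product of the norms of their inverses is therefore locally bounded in $L^{3/2}$.

Put $g(t)=\log\det(1+tE)=\log\det(1+tPQ^\perp)$, where $Q^\perp=1-Q$. Write $[h]=h(-\beta)-h(\alpha)$, $R=e^{[g]}$ and $\theta=\alpha+\beta$. We obtain

$$\mathbb E\,w(p)\overline{w(q)}=\int_0^\infty\!\!\int_0^1\mathcal I\,d\beta\,d\alpha,\qquad\mathcal I=\frac{\partial\bar\partial R}{\theta^2}=\frac R{\theta^2}\big([\partial g][\bar\partial g]+[\partial\bar\partial g]\big).$$

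With $U_t=(1+tPQ^\perp)^{-1}P$ and $V_t=(1+tQ^\perp P)^{-1}Q^\perp$,

$$\partial g=-t\operatorname{tr}U_tZ_pQ,\qquad\bar\partial g=-t\operatorname{tr}U_tZ_q^\dagger,\qquad\partial\bar\partial g=-t\operatorname{tr}U_tZ_pV_tZ_q^\dagger.\tag{7.3}$$

Let $\nu_i\in(0,1]$ be the eigenvalues of $E$, and put $\chi=\sum\nu_i$. Since $1+\alpha\nu\ge(1+\alpha)^\nu$ and $1-\beta\nu\le e^{-\beta\nu}$,

$$R\le\min\big((1+\theta\chi)^{-1},(1+\theta)^{-\chi}\big).\tag{7.4}$$

Pairs within $D/\sqrt N$ of $\mathcal F^*$ are negligible in (7.2), because $\mathbb E|w|^2\le D^CN$. For all other pairs, (T) and Lemma 1 give

$$\chi\gtrsim\min(N|p-q|^2,D).$$

The error $N^{-4}$ in Lemma 1 is harmless here, since $\chi\gtrsim D\eta^2$.

*The region $\beta>1/2$, $\max\nu_i>1/2$.* By (3.3), $\|P'\|^2\le\|Z\|_4^2\le ND^{-1/7}$. So $\max\nu_i>1/2$ forces $N|p-q|^2\gtrsim D^{1/7}$, and hence $\chi\gtrsim D^{1/7}$. In an eigenbasis of $E$, each term of a derivative of $\det(1-\beta E)$ of order at most two retains at least $D-2$ of the factors $1-\beta\nu_i$. This region thus contributes at most $N^Ce^{-cD^{1/7}}$.

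Outside this region, $\|U_t\|,\|V_t\|\le2$ for $t=\alpha$ and $t=-\beta$. Use $Z_p=PZ_pP^\perp$ and $Z_q=QZ_qQ^\perp$ in (7.3). Hölder's inequality gives

$$|\partial g|^2+|\bar\partial g|^2\lesssim Nt^2\sum_i\frac{\nu_i(1-\nu_i)}{(1+t\nu_i)^2}\lesssim N\min\big(\theta\log\tfrac1R,\ \theta^2\tau\big),\qquad|\partial\bar\partial g|\lesssim N\theta\min\big(1,\ \tau^{1/2}D^{-1/7}\big).\tag{7.5}$$

*The region $N|p-q|^2\ge D$.* Here $\chi\gtrsim D$ and $\tau^{1/2}\lesssim\min(\sqrt D,D\kappa)$. By (7.4) and (7.5),

$$\iint|\mathcal I|\,d\beta\,d\alpha\lesssim N(\tau D^{-2}+\tau^{1/2}D^{-8/7})\lesssim ND^{-1/7}\kappa(p,q).$$

By (2.3), this region contributes $O(D^{-1/7}\log N)$ to (7.2).

*The region $N|p-q|^2<D$.* Put $q=p+u/(\gamma(p)\sqrt N)$. By (7.4) and (7.5),

$$|\mathcal I|/N\lesssim R^{1/2}/\theta\le\theta^{-1}\min\big((1+c\theta u^2)^{-1/2},(1+\theta)^{-cu^2/2}\big).$$

The integral of the right side over $\alpha,\beta$ is $O(\log(1+u^{-2}))$, which is integrable in $u$.

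Now fix $u,\alpha,\beta$. By (3.3), $\|Z_p\|_2^2\sim\gamma^2N$ and $\|Z_p\|=o(\sqrt N)$. Also, in $\|\cdot\|_2$,

$$Z_q=Z_p+o(\sqrt N),\qquad Q-P=(q-p)(Z_p+Z_p^\dagger)+o(1).$$

Hence $\chi\to u^2$, $\max\nu_i\to0$ and $R\to e^{-\theta u^2}$. By (7.3),

$$N^{-1/2}\partial g\to-tu\gamma,\qquad N^{-1/2}\bar\partial g\to tu\gamma,\qquad N^{-1}\partial\bar\partial g\to-t\gamma^2 .$$

By dominated convergence, the left side of (7.2) tends to $\int_I\gamma$ times

$$\int_0^\infty\min(\theta,1)\int_{\mathbb R}e^{-\theta u^2}\Big(\frac1\theta-u^2\Big)du\,d\theta=\frac{\sqrt\pi}2\int_0^\infty\frac{\min(\theta,1)}{\theta^{3/2}}d\theta=2\sqrt\pi .$$

This proves (7.2) and completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

Condition (T) is not needed in this section.

**Reduction to the ideal process.** By (2.2) and (4.3), the integral $\int_{p_0}^{p(t)}(w_d-bv^\dagger v')$ has size $\prec1/d$ and conditional mean $\prec d^{-3/2}$. Its sum over $d>D$ tends to $0$ in probability. So by (4.1), we may replace $f_N(t)$ by $\det M(p(t))/\det M(p_0)$.

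Take a smooth compactly supported function of finitely many such ratios. Multiply it by smooth cutoffs restricting each of the matrices to $\|M^{-1}\|_2\lesssim D^2$. The product has derivatives of order at most three bounded by $D^C$.

By Lindeberg replacement, (5.1) and (b), passing to the ideal process changes its expectation by $O(D^CN^{-1/2})$. In the ideal process the cutoffs equal $1$ with probability $1-o(1)$. The same comparison, applied to the cutoffs alone, shows that they can also be removed in the original process.

**The ideal process.** Write $X_t=X(p(t))$. By (3.3), $X_t=X_0+t\dot X+o(1)$ in $\|\cdot\|_2$, where

$$X_0^\dagger\dot X=0,\qquad\|\dot X\|_2\to1,\qquad\|\dot X\|\to0 .$$

Also $\partial_t\operatorname{tr}X_0^\dagger X_t=\operatorname{tr}(X_0-X_t)^\dagger\partial_tX_t\to-t$. Hence $\det X_0^\dagger X_t\to e^{-t^2/2}$.

Put $B_t=X_t(X_0^\dagger X_t)^{-1}-X_0=t\dot X+o(1)$. Then $B_t^\dagger G_0$ is independent of $M_0=X_0^\dagger G_0$.

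Let $s_1\le s_2\le\cdots$ be the singular values of $M_0$, and put $\lambda_i=1/(Ds_i^2)$. By the singular value decomposition, the ratios have the joint law of

$$(e^{-t^2/2}+o(1))\det\big(1+\operatorname{diag}(\lambda_i)^{1/2}\sqrt D\,U^\dagger B_t^\dagger G\big),\tag{8.1}$$

where $\lambda$, the Haar unitary $U$ and the Ginibre matrix $G$ are independent.

As in [7], expand the determinant in principal minors. Given $\lambda$ and $U$, these minors are orthogonal. Let $\mathsf e_k$ denote the elementary symmetric polynomials. Given $\lambda$, the minor indexed by a $k$-element set $\mathcal K$ has second moment

$$k!\,D^k\binom Dk^{-1}\mathsf e_k(B_t^\dagger B_t)\prod_{i\in\mathcal K}\lambda_i\le k!\,(e\|B_t\|_2^2)^k\prod_{i\in\mathcal K}\lambda_i .$$

Put $\mathcal S(a)=\sum_kk!\,a^k\mathsf e_k(\lambda)$. Restricting (8.1) to its upper $r\times r$ corner thus causes an error with conditional second moment $\lesssim\mathcal S(C)\sum_{i>r}\lambda_i$. We claim that

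$$\mathbb E\sum_{i>r}\lambda_i\le1/r,\qquad\sup_D\mathbb E\,\mathcal S(a)^{1/4}<\infty.\tag{8.2}$$

For the first bound, delete $r$ columns of $M_0$ and use interlacing. The inverse Gram matrix of the remaining columns has mean trace $(D-r)/r$.

For the second, delete one column, and let $\lambda'$ be the resulting analogue of $\lambda$. Each principal $k$-minor of the inverse Gram matrix has mean $1/k!$, so $\mathbb E\,\mathsf e_k(\lambda')\le k!^{-2}$. Interlacing gives $\mathsf e_k(\lambda)\le\mathsf e_k(\lambda')+\lambda_1\mathsf e_{k-1}(\lambda')$. So $\mathcal S(a)/(1+\lambda_1)$ has bounded mean. Since $1/\lambda_1$ is a standard exponential variable (Edelman; see [10]), (8.2) follows by Cauchy–Schwarz.

Now fix $r$. Since $\|\dot X\|_2\to1$ and $\|\dot X\|_4\to0$, the $r\times r$ corner of $DU^\dagger\dot X^\dagger\dot XU$ tends to the identity in probability. So the corner of $\sqrt DU^\dagger B_t^\dagger G$ tends in law to $tG_r$, jointly in $t$ and independently of $\lambda$. Letting $N\to\infty$ and then $r\to\infty$ proves $f_N\Rightarrow f$.

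**The mean of the limiting ratio.** Since $f$ does not depend on the model, we may use $K(p)=\cos p\,K_1+\sin p\,K_2$ with Ginibre matrices and $p_0=0$.

In this model $1/f_N(t)$ has the law of $f_N(-t)$. Hence $f(t)\ne0$ almost surely, and the ratios converge in law in every model. The right side of (1.1) tends to that of (1.2). It remains to prove uniform integrability.

Let $z_i$ be the eigenvalues of $-\sqrt NK_2^{-1}K_1$, and write $\hat t=\sqrt N\tan(t/\sqrt N)$. Up to a bounded deterministic factor, the ratio is $\prod_ih(z_i)$, where

$$h(z)=\prod_j\frac{z-\hat s_j}{z-\hat t_j}.$$

Put $a=15\sum_j(\hat s_j-\hat t_j)$ and $\phi(z)=|h(z)|^{3/2}|1-a/z|^{-1/10}$. Then $\phi$ is locally integrable, uniformly in $N$. At infinity, $\log\phi$ is harmonic and $O(|z|^{-2})$. So the angular average $\bar\phi$ equals $1+O(|z|^{-4})$.

By [17], the $z_i$ form a determinantal process. Its kernel projects onto orthonormal functions $\psi_0,\dots,\psi_{N-1}$, each a monomial times a radial weight, with $\sum_j|\psi_j|^2\le1/\pi$. By Hadamard's inequality,

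$$\mathbb E\prod_i\phi(z_i)=\det\Big[\int\phi\,\psi_j\bar\psi_l\Big]\le\prod_j\int\bar\phi\,|\psi_j|^2\le\exp\Big(\frac1\pi\int(\bar\phi-1)_+\Big)\le C .$$

Also $\prod_i(1-a/z_i)=\det(1+aK_1^{-1}K_2/\sqrt N)$. Given $K_1$, this has second moment $\mathcal S(a^2)$, taken with $D=N$. Hölder's inequality and (8.2) now give

$$\mathbb E\prod_i|h(z_i)|^{5/4}\le\Big(\mathbb E\prod_i\phi(z_i)\Big)^{5/6}\big(\mathbb E\,\mathcal S(a^2)^{1/4}\big)^{1/6}\le C .$$

This proves uniform integrability, and hence (1.2). ∎
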